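\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\asf}{{\mathsf a}}
\newcommand{\bsf}{{\mathsf b}}
\newcommand{\Bsf}{{\mathsf B}}
\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Msf}{{\mathsf M}}
\newcommand{\Nsf}{{\mathsf N}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\qv}{{\mathbf q}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Optimal Memory-Load Tradeoff of Coded Caching for Location-Based Content}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When caches are deployed at the network edge, the files that a user may request often depend on where the user is. In the coded caching problem for location-based content, $\Ksf$ regions form a ring, each region has $\bsf$ files of its own, and neighbouring regions have $\asf$ files in common. Wan, Cheng, Kobayashi and Caire determined the optimal worst-case load of this system under uncoded cache placement. Their converse treats three parameter regimes, each by a separate linear programming argument. This paper proves their theorem in full by one short argument. From an arbitrary scheme we read off two numbers, and from these we write down a memory sharing of three elementary schemes that needs no more memory and no more load. The proof is self-contained and uses only counting and averaging. It also applies to other networks, such as the square grid with wrap-around.
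\end{abstract}

\section{Introduction}
A cache lets a network deliver part of its content before the content is requested. The caches are filled in a {\it placement phase}, while the demands are unknown. In the {\it delivery phase}, a server learns the demands and broadcasts enough to satisfy them. The basic question is how the length of this broadcast, called the load, depends on the cache size.

Maddah-Ali and Niesen (MAN)~\cite{MAN} showed that a suitable placement makes each coded transmission useful to several users. If the caches hold uncoded bits and there are at least as many files as users, no scheme has a smaller worst-case load than theirs~\cite{WTP,YMA}. These results allow every user to request every file.

\paragraph*{Coded caching for location-based content}
Motivated by vehicular networks, Wan, Cheng, Kobayashi and Caire~\cite{WCKC} studied a ring of $\Ksf$ regions, each with one cache node and one user. A user chooses among $\asf$ files common with the region on its left, $\asf$ files common with the region on its right, and $\bsf$ private files. Their main theorem says that the optimal tradeoff under uncoded cache placement is the lower convex envelope of the memory-load points
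\begin{equation}
\qv_0=(0,\Ksf),\ \ \qv_1=\Big(\asf+\bsf,\frac{\Ksf-1}{2}\Big),\ \ \qv_2=(2\asf+\bsf,0).
\label{eq:points}
\end{equation}
These points are easy to achieve, and the difficulty lies in the converse.

\paragraph*{Relation to the existing works}
To the best of our knowledge, the proof in~\cite{WCKC} is the only one available. It starts from the acyclic index coding bound~\cite{BBJK}, in the form used for caching in~\cite{WTP,YMA}, and sums this bound over three selected families of demands. It then distinguishes three regimes of $(\Ksf,\asf,\bsf)$ and the cache size. For each regime it finds multipliers for the load inequalities, two file size constraints and the memory constraint, and checks the signs of the remaining subfile terms.

For other structures of demand sets, Brunero and Elia obtained converse bounds by selecting circular demands~\cite{BE1} and by averaging over two classes of files separately~\cite{BE2}. Their results do not cover the model considered here.

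\paragraph*{Our Contributions}
We keep the load inequalities of~\cite{WCKC}, as well as its idea of going around the ring in both directions. The simplifications are the following.
\begin{itemize}
\item We replace the three linear programming arguments by the single identity~\eqref{eq:identity}. It exhibits, for any given scheme, a convex combination of $\qv_0,\qv_1,\qv_2$ that is at least as good. The converse therefore needs no regimes and no multipliers.
\item We cut the ring into a path and sweep this path once from each end. A bit of an inner file that is cached exactly once is counted in exactly one sweep, wherever it is cached. This gives the load inequalities without sums over subfiles.
\end{itemize}
The same proof also gives the tradeoff when the ring is replaced by any edge-transitive Hamiltonian graph.

\paragraph*{Paper Organization}
Section~\ref{sec:model} describes the model and proves the one standard lemma that we need. Section~\ref{sec:results} states and proves the theorem. Section~\ref{sec:extension} treats other topologies, and Section~\ref{sec:conclusion} concludes.

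\paragraph*{Notation Convention}
System parameters are set in sans-serif, sets in calligraphic type and vectors in bold. We write $[n]$ for $\{1,\ldots,n\}$ and $\oplus$ for bit-wise addition modulo $2$.

\section{System Model and Related Results}
\label{sec:model}

\subsection{System Model}
We recall the $(\Ksf,\asf,\bsf)$ problem of~\cite{WCKC}, where $\Ksf\geq2$ and $\asf,\bsf$ are non-negative integers, not both zero. A server holds $\Nsf=\Ksf(\asf+\bsf)$ files $W_1,\ldots,W_{\Nsf}$ of $\Bsf$ bits each. The index set $[\Nsf]$ is partitioned into blocks $\Cc_1,\ldots,\Cc_{\Ksf}$ of $\asf$ {\it common} files each and blocks $\Pc_1,\ldots,\Pc_{\Ksf}$ of $\bsf$ {\it private} files each. User $k\in[\Ksf]$ may request any file in
\begin{equation*}
\Dc_k=\Cc_{k-1}\cup\Pc_k\cup\Cc_k,\qquad\text{where }\Cc_0:=\Cc_{\Ksf}.
\end{equation*}

\paragraph*{Cache Placement Phase}
The placement is uncoded: the content $Z_k$ of cache $k$ consists of the library bits in at most $\Msf\Bsf$ fixed positions. These bits may come from any files, including files outside $\Dc_k$.

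\paragraph*{Delivery Phase}
A demand vector ${\bf d}\in\Dc_1\times\cdots\times\Dc_{\Ksf}$ is announced to everyone. The server broadcasts a message $X$ of $\Rsf\Bsf$ bits, which may be any function of ${\bf d}$ and the library.

\paragraph*{Decoding}
For every demand vector and every value of the library, user $k$ must recover $W_{d_k}$ from $({\bf d},Z_k,X)$.

\paragraph*{Objective}
We seek $\Rsf^{\star}_{\rm u}$, the infimum of the load $\Rsf$ over all such schemes and all $\Bsf$. We assume $0\leq\Msf\leq2\asf+\bsf$, since $\Msf=2\asf+\bsf$ already gives load zero.

\subsection{The Acyclic Bound}
Fix a scheme, a demand vector with distinct entries, and an order of the users. Call a bit of $W_{d_k}$ {\it fresh} if it is stored neither in cache $k$ nor in the cache of a user preceding $k$. The following bound is well known~\cite{BBJK,WTP,YMA}.

\begin{lem}
\label{lem:fresh}
There are at most $\Rsf\Bsf$ fresh bits.
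\end{lem}
\begin{IEEEproof}
Set all other library bits to zero. Then $X$ alone determines the requested files, one after another in the given order. Indeed, any fresh bit in cache $k$ belongs to the file of a user preceding $k$. Once those files are known, so is $Z_k$, and the decoder of user $k$ returns $W_{d_k}$. Hence different values of the fresh bits give different messages, of which there are at most $2^{\Rsf\Bsf}$.
\end{IEEEproof}

\section{Main Results}
\label{sec:results}

\begin{thm}[{\cite[Theorem 1]{WCKC}}]
\label{thm:main}
Consider the $(\Ksf,\asf,\bsf)$ problem. If $\bsf(\Ksf-1)<2\asf$, then
\begin{equation}
\Rsf^{\star}_{\rm u}=
\begin{cases}
\Ksf-\frac{\Ksf+1}{2(\asf+\bsf)}\Msf, & 0\leq\Msf\leq\asf+\bsf,\\[3pt]
\frac{\Ksf-1}{2\asf}(2\asf+\bsf-\Msf), & \asf+\bsf<\Msf\leq2\asf+\bsf.
\end{cases}
\label{eq:first}
\end{equation}
If $\bsf(\Ksf-1)\geq2\asf$, then
\begin{equation}
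\Rsf^{\star}_{\rm u}=\Ksf-\frac{\Ksf}{2\asf+\bsf}\Msf.
\label{eq:second}
\end{equation}
\end{thm}
\begin{IEEEproof}
At memory $\asf+\bsf$, the segment from $\qv_0$ to $\qv_2$ has height $\Ksf\asf/(2\asf+\bsf)$. So $\qv_1$ lies strictly below it exactly when $\bsf(\Ksf-1)<2\asf$. Thus~\eqref{eq:first} and~\eqref{eq:second} both state that $\Rsf^{\star}_{\rm u}=f(\Msf)$, where $f$ is the lower convex envelope of the points~\eqref{eq:points}. The function $f$ is continuous and decreasing.

{\it Achievability.} We use the same schemes as~\cite{WCKC}. Sending the requested files achieves $\qv_0$, and storing all of $\Dc_k$ in cache $k$ achieves $\qv_2$. The MAN scheme achieves $\qv_1$: split each file into equal parts $W_{n,1},\ldots,W_{n,\Ksf}$, store $W_{n,k}$ in cache $k$ for all $n$, and send $W_{d_j,k}\oplus W_{d_k,j}$ for all $j<k$. This takes memory $\Nsf/\Ksf=\asf+\bsf$ and load $\binom{\Ksf}{2}/\Ksf=(\Ksf-1)/2$. Memory sharing, which applies these schemes to disjoint portions of the files, gives $\Rsf^{\star}_{\rm u}\leq f(\Msf)$.

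{\it Converse.} Given any scheme with memory $\Msf$ and load $\Rsf$, Section~\ref{sub:converse} constructs a convex combination $(\Msf',\Rsf')$ of $\qv_0,\qv_1,\qv_2$ with $\Msf'\leq\Msf$ and $\Rsf'\leq\Rsf$. It follows that $\Rsf\geq\Rsf'\geq f(\Msf')\geq f(\Msf)$.
\end{IEEEproof}

\subsection{Converse Proof of Theorem~\ref{thm:main}}
\label{sub:converse}
Fix a scheme. Let $x_n$ be the fraction of the bits of $W_n$ stored in no cache, and $y_n$ the fraction stored in exactly one cache. Let $x$ and $y$ be the averages of $x_n$ and $y_n$ over the common files, and let $z$ be the average of $x_n$ over the private files. An average over no files is taken to be zero.

We first show the counting in the running example of~\cite{WCKC}. The general proof does not rely on it.

\begin{example}[$(\Ksf,\asf,\bsf)=(3,2,1)$]
Let $\Dc_1=\{1,2,3,4,5\}$, $\Dc_2=\{4,5,6,7,8\}$ and $\Dc_3=\{7,8,9,1,2\}$. Apply Lemma~\ref{lem:fresh} to the demand $(4,7,9)$ in the order $1,2,3$, and to the demand $(3,4,7)$ in the order $3,2,1$. A once-cached bit of $W_4$ is fresh the first time if it lies in cache $2$ or $3$, and the second time if it lies in cache $1$. A once-cached bit of $W_7$ is likewise fresh exactly once. Hence
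\begin{equation*}
2\Rsf\geq x_3+x_9+(2x_4+y_4)+(2x_7+y_7),
\end{equation*}
a bound that no longer depends on which cache holds which bit.
\hfill$\square$
\end{example}

For general parameters, define
\begin{equation*}
u:=\max\{x,z\},\qquad v:=\max\{u,\ x+y/2\}.
\end{equation*}
We bound the load and the memory in terms of $u$ and $v$.

\paragraph*{The load}
Choose files $c_k\in\Cc_k$ and $p_k\in\Pc_k$ for each $k\in[\Ksf]$. Uncached bits of requested files are always fresh, so Lemma~\ref{lem:fresh} for the demands $(c_1,\ldots,c_{\Ksf})$ and $(p_1,\ldots,p_{\Ksf})$ gives
\begin{equation}
\Rsf\geq\sum_{k\in[\Ksf]}x_{c_k},\qquad \Rsf\geq\sum_{k\in[\Ksf]}x_{p_k}.
\label{eq:uncached}
\end{equation}
Next let $(\ell,r)$ be either $(c_{\Ksf},c_{\Ksf})$ or $(p_1,p_{\Ksf})$, and apply the lemma to the two sweeps
\begin{align*}
{\bf d}&=(c_1,\ldots,c_{\Ksf-1},r) &&\text{in the order }1,2,\ldots,\Ksf,\\
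{\bf d}&=(\ell,c_1,\ldots,c_{\Ksf-1}) &&\text{in the order }\Ksf,\ldots,2,1.
\end{align*}
Both are valid demands with distinct entries. For $k<\Ksf$, file $c_k$ is requested by user $k$ in the first sweep and by user $k+1$ in the second. A bit of this file stored only in cache $j$ is therefore fresh in the first sweep if $j>k$, and in the second if $j\leq k$. Adding the two bounds, we get
\begin{equation}
2\Rsf\geq x_{\ell}+x_r+\sum_{k\in[\Ksf-1]}(2x_{c_k}+y_{c_k}).
\label{eq:sweeps}
\end{equation}

These inequalities hold wherever the numbering of the ring starts. Start it at a uniformly random user, and draw each $c_k$ and $p_k$ uniformly from its block. Then each $c_k$ is uniform over all common files, and each $p_k$ over all private files. Taking expectations in~\eqref{eq:uncached}, and in~\eqref{eq:sweeps} for both choices of $(\ell,r)$, yields
\begin{equation}
\Rsf\geq\Ksf u,\qquad \Rsf\geq u+(\Ksf-1)(x+y/2).
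\label{eq:averaged}
\end{equation}
(If $\bsf=0$, then $u=x$ and private files are not needed. If $\asf=0$, then $x=y=0$ and both bounds follow from $\Rsf\geq\Ksf z$.) By the definition of $v$, the two bounds together say that
\begin{equation}
\Rsf\geq\Rsf':=u+(\Ksf-1)v.
\label{eq:load}
\end{equation}

\paragraph*{The memory}
The average number of stored copies of a common bit is at least $y+2(1-x-y)=2-2x-y\geq2(1-v)$. For a private bit it is at least $1-z\geq1-u$. There are $\Ksf\asf$ common files, $\Ksf\bsf$ private files and $\Ksf$ caches, so
\begin{equation}
\Msf\geq\Msf':=2\asf(1-v)+\bsf(1-u).
\label{eq:memory}
\end{equation}

\paragraph*{The convex combination}
Comparing coordinates with~\eqref{eq:points} shows that
\begin{equation}
(\Msf',\Rsf')=u\,\qv_0+2(v-u)\,\qv_1+(1+u-2v)\,\qv_2.
\label{eq:identity}
\end{equation}
The three weights sum to $1$. The first two are non-negative because $0\leq u\leq v$. So is the third, because $2v$ is the larger of $u+u$ and $x+(x+y)$, and each of these is at most $u+1$. This completes the proof of Theorem~\ref{thm:main}.
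\hfill$\blacksquare$

\begin{rem}[Comparison with the original converse]
The variables $\alpha_0,\alpha_1,\beta_0$ of~\cite{WCKC} equal $\Ksf\asf x$, $\Ksf\asf y$, $\Ksf\bsf z$, and~\eqref{eq:averaged} is equivalent to the three load inequalities derived there. That paper proves one linear piece of $f$ at a time, so its multipliers depend on $\Ksf,\asf,\bsf$ and on the regime. The weights in~\eqref{eq:identity} are functions of $x,y,z$ alone. For instance, when $x\geq z$ they are $x$, $y$ and $1-x-y$, the fractions of common bits that are cached never, once, and more than once. The threshold $\bsf(\Ksf-1)=2\asf$ is needed only to write out the formula for $f$.
\hfill$\square$
\end{rem}

\section{Extension to Other Topologies}
\label{sec:extension}
Let the $\Ksf\geq3$ regions be the vertices of a simple graph $G$. Attach a block of $\asf$ common files to each edge and a block of $\bsf$ private files to each vertex. A user may request any file attached to its vertex or to an incident edge. The rest of the model is unchanged. Recall that $G$ is edge-transitive if any edge can be mapped to any other by an automorphism.

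\begin{thm}
\label{thm:graph}
If $G$ is edge-transitive and has a Hamiltonian cycle, then all its vertices have the same degree $\Delta$, and Theorem~\ref{thm:main} holds for $G$ with $\asf':=\Delta\asf/2$ in place of $\asf$.
\end{thm}
\begin{IEEEproof}
Apply a uniformly random automorphism to a fixed Hamiltonian cycle. The resulting cycle contains each edge with the same probability and has two edges at each vertex, so all degrees are equal.

{\it Achievability.} There are $\Ksf(\asf'+\bsf)$ files, and each user may request $2\asf'+\bsf$ of them. The same three schemes therefore achieve~\eqref{eq:points} with $\asf'$ in place of $\asf$.

{\it Converse.} Number the users along the random cycle, starting at a uniformly random vertex. Draw $c_k$ uniformly from the block of the edge joining user $k$ to its successor, and $p_k$ uniformly from the block of user $k$. Each $c_k$ is uniform over the common files by edge-transitivity, and each $p_k$ is uniform over the private files because of the random start. Hence~\eqref{eq:uncached}--\eqref{eq:load} hold as before. There are $\Ksf\asf'$ common files, so~\eqref{eq:memory} and~\eqref{eq:identity} hold with $\asf'$ in place of $\asf$.
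\end{IEEEproof}

\begin{rem}[The square grid]
The $m\times m$ grid with wrap-around, where $m\geq3$, is edge-transitive under translations and the exchange of coordinates. Taking $m-1$ steps right and one step up, $m$ times in a row, traces a Hamiltonian cycle. Its tradeoff is thus given by Theorem~\ref{thm:main} with $\Ksf=m^2$ and with $2\asf$ in place of $\asf$. This is one possible model of the Manhattan topology, which~\cite{WCKC} names as a direction for further work.
\hfill$\square$
\end{rem}

\section{Conclusions}
\label{sec:conclusion}
We gave a short proof of the theorem of Wan, Cheng, Kobayashi and Caire, covering all parameters at once. Two opposite sweeps bound the load, a count of stored copies bounds the memory, and the two bounds are the coordinates of an achievable point. The argument counts stored bits, so it does not determine the exact tradeoff under coded cache placement.

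\end{document}
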